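\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=26mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\Zn}{{\mathbb{Z}^n}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nz}{\mathbb{N}_0}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Plog}{\mathcal{P}^{\log}}
\newcommand{\Cll}{C^{\log\log}}
\newcommand{\W}{\mathcal{W}^{\alpha}_{\alpha_1,\alpha_2}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\px}{{p(\cdot)}}
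\newcommand{\qx}{{q(\cdot)}}
\newcommand{\ux}{{u(\cdot)}}
\newcommand{\Mpu}{M_{\px,\ux}}
\newcommand{\BN}{\mathcal{N}^{\w}_{\px,\ux,\qx}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\step}[1]{\smallskip\underline{Step #1}:}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Variable Besov-Morrey spaces under optimal assumptions]{Variable exponent Besov-Morrey spaces under optimal assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the convolution inequality underlying the variable exponent Besov and Besov-Morrey spaces is valid. If it holds at all, it holds exactly for kernels with decay of order $m>n$. It holds for all globally $\log$-H\"older exponents $p\ge1$ and all $u\ge p$ if and only if $1/q$ is $\log\log$-H\"older continuous, and for a given $p=u$ if and only if $q$ satisfies a Muckenhoupt type condition. We also characterize the exponents $q$ for which the spaces do not depend on the admissible system. Descriptions by Peetre maximal functions, atoms and molecules follow in the classical ranges of parameters.
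\end{abstract}

\maketitle

\section{Introduction}

Besov-Morrey spaces measure the dyadic frequency blocks of a distribution in a Morrey norm. They come from the work of Kozono and Yamazaki \cite{KY} and Mazzucato \cite{Ma} on the Navier-Stokes equations. In another direction, the theory of variable Lebesgue spaces led to Triebel-Lizorkin spaces \cite{DHR} and Besov spaces \cite{AH} in which every index depends on the point. Almeida and Caetano \cite{AC} joined the two lines. Starting from the variable Morrey spaces $\Mpu$ (see \cite{AHS,GS}), they built mixed spaces $\ell_\qx(\Mpu)$ and, on these, the $2$-microlocal Besov-Morrey scale $\BN$.

For variable $q$ the theory rests on the convolution inequality
\begin{equation}\label{conv}
\big\|(\eta_{\nu,m}\ast f_\nu)_\nu\big\|_{\ell_\qx(\Mpu)}\le c\,\big\|(f_\nu)_\nu\big\|_{\ell_\qx(\Mpu)},\qquad
\eta_{\nu,m}(x):=\frac{2^{n\nu}}{(1+2^\nu|x|)^m},
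\end{equation}
where $\nu\in\Nz$ and $m>0$. Suppose that $1\le p\le u$, that $1/p$ is globally $\log$-H\"older continuous, and that $1/q$ is locally $\log$-H\"older continuous with constant $c_{\log}(1/q)$. Then \cite[Theorem~4.6]{AC} gives \eqref{conv} for
\begin{equation}\label{old}
m>n+c_{\log}(1/q)+n\,c_\infty,\qquad c_\infty:=\max\Big\{0,\sup_{x\in\Rn}\big(\tfrac1{p(x)}-\tfrac1{u(x)}\big)-\tfrac1{p_\infty}\Big\}.
\end{equation}
The case $u=p$ is due to Almeida and H\"ast\"o \cite[Lemma~4.7]{AH}, with the size condition of Kempka and Vyb\'iral \cite[Lemma~10]{KV}. The term $c_\infty$ also occurs in the Triebel-Lizorkin-Morrey theory of Caetano and Kempka \cite{CK,CK2}. Both extra terms are passed on to the Peetre maximal functions and to the moment conditions on molecules. We know of no later improvement; the recent paper \cite{BXZ}, for instance, still requires $1/q$ to be $\log$-H\"older continuous and $m>n+c_{\log}(1/q)$.

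In this paper we remove both terms and find the exact conditions on $q$. We keep the assumption on $p$ and assume no regularity of $u$. Our main result is that \emph{inequality \eqref{conv} holds for all such $p$ and $u$ if and only if $m>n$ and, after a change of $q$ on a null set,}
\begin{equation}\label{loglog}
\Big|\frac1{q(x)}-\frac1{q(y)}\Big|\le\frac{c}{\log\log(e^e+1/|x-y|)},\qquad x\ne y
\end{equation}
(Theorem~\ref{thm:m} and Corollary~\ref{cor:loglog}). This is the extreme case of Theorem~\ref{thm:main}, which characterizes the validity of \eqref{conv} in any range $p_0\le p\le u\le p_1$ by a test on balls. The choice $p_0=p_1$ settles each single space $\ell_\qx(L_\px)$, and some discontinuous exponents $q$ pass the test.

For the spaces $\BN$ we prove that independence of the admissible system is equivalent to a doubling condition (Theorem~\ref{thm:indep}). It follows that the modulus of continuity in \eqref{loglog} cannot be weakened for any single pair $(p,u)$, either in \eqref{conv} or in the definition of the spaces (Corollary~\ref{cor:sharp}). Thus \eqref{loglog} is to $q$ what the $\log$-H\"older condition is to $p$, compare \cite{PR}. Under \eqref{loglog} we obtain the maximal function characterization for $a>\alpha+n/p^-$, and the molecular one with $L>\sigma_{p^-}-\alpha_1$ vanishing moments. These bounds cannot be lowered even for constant exponents. We point out one limitation: for a single pair with $u\ne p$ our necessary and sufficient conditions involve a weighted averaging operator or families of balls, and we do not reduce them to a test on one ball.

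The starting point is a device from \cite{AH}, where an error $2^{-\nu}$ is added to the $\nu$-th term of the semimodular. Any summable error is allowed, and $(1+\nu)^{-2}$ already leads to \eqref{loglog}. We show conversely that \emph{every} inequality in the mixed spaces arises in this way, much as in Nakano's criterion for the equality of variable sequence spaces \cite{Na}.

After some preliminaries, this principle is proved in Section~\ref{sec:mixed} and applied to \eqref{conv} in Section~\ref{sec:conv}. The spaces $\BN$ are recalled in Section~\ref{sec:spaces}. Maximal functions and the dependence on the admissible system are treated in Section~\ref{sec:peetre}, atoms and molecules in Section~\ref{sec:atoms}. Two auxiliary lemmas are proved in the Appendix.

\section{Preliminaries}

For a ball $B=B(x,r)$ we put $RB:=B(x,Rr)$, and $e_1$ is the first unit vector. The relations $\lesssim$ and $\approx$ hide constants which do not depend on the functions, points and scales involved. We write
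\[
A_\rho f(x):=\frac1{|B(x,\rho)|}\int_{B(x,\rho)}|f|\,dy,\qquad \mathcal Mf:=\sup_{\rho>0}A_\rho f .
\]

\subsection{Variable exponents}
Let $\PP$ be the set of measurable $p:\Rn\to(0,\infty]$ with $p^-:=\operatorname{ess\,inf}p>0$. Inequalities between exponents are meant at every point. We put $\varrho_p(f):=\int|f(x)|^{p(x)}dx$, where $t^\infty$ is $0$ for $t\le1$ and $\infty$ for $t>1$. The quasinorm of $L_\px$ is $\|f\|_p:=\inf\{\lambda>0:\varrho_p(f/\lambda)\le1\}$. We write $p\in\Plog$ if $p\in\PP$ and, for some $c$ and $p_\infty$,
\[
\Big|\frac1{p(x)}-\frac1{p(y)}\Big|\le\frac c{\log(e+1/|x-y|)},\qquad
\Big|\frac1{p(x)}-\frac1{p_\infty}\Big|\le\frac c{\log(e+|x|)} .
\]
We write $1/q\in\Cll$ if \eqref{loglog} holds.

Let $p\in\Plog$, $p\ge1$, and $1/p+1/p'=1$. We use the following facts from \cite[3.2.14, 3.2.20, 4.3.8, 4.5.9, 4.6.3]{DHHR}. H\"older's inequality holds up to a constant, and $\|f\|_p\approx\sup\{\int|fh|:\|h\|_{p'}\le1\}$. The operators $A_\rho$ are bounded on $L_\px$ uniformly in $\rho$, and $\mathcal M$ is bounded if $p^->1$. Finally,
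\begin{equation}\label{balls}
\|\chi_{B(x,r)}\|_p\approx r^{n/p(x)}\quad(r\le1),\qquad \|\chi_{B(x,r)}\|_p\approx r^{n/p_\infty}\quad(r\ge1).
\end{equation}
For $B=B(x,r)$ with $r\le1$ we set $\av{f}{p,B}:=r^{-n/p(x)}\|f\chi_B\|_p$. If $s_1,s_2\in\Plog$ and $1\le s_1\le s_2$, then H\"older's inequality and \eqref{balls}, for the exponent with reciprocal $1/s_1-1/s_2$, give
\begin{equation}\label{jensen}
\av{f}{s_1,B}\lesssim\av{f}{s_2,B}.
\end{equation}
The next lemma is a case of the so-called property $\mathcal G$, see \cite[Section~7.3]{DHHR}. A short proof is in the Appendix.

\begin{lemma}\label{lem:G}
Let $p\in\Plog$, $p\ge1$, and let $B_i$ be balls of a common radius $\rho\le2$ with $\sum_i\chi_{B_i}\le N$. Then $\sum_i\|f\chi_{B_i}\|_p\|h\chi_{B_i}\|_{p'}\le c\,\|f\|_p\|h\|_{p'}$, with $c=c(n,p,N)$.
\end{lemma}

\subsection{Variable Morrey spaces}
For $p,u\in\PP$ with $p\le u$, the space $\Mpu$ is given by the quasinorm
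\[
\|f\|_{p,u}:=\sup_{x\in\Rn,\,r>0}r^{\frac n{u(x)}-\frac n{p(x)}}\|f\chi_{B(x,r)}\|_p .
\]
It inherits from $L_\px$ the lattice property, the monotone convergence theorem, and the countable subadditivity of $\|\cdot\|_{p,u}^t$ for $t=\min\{1,p^-\}$. Moreover $\|f\|_{p,p}=\|f\|_p$ and $\||f|^t\|_{p/t,u/t}=\|f\|_{p,u}^t$ for all $t>0$. If $p\in\Plog$, then \eqref{balls} shows that bounded rapidly decreasing functions belong to $\Mpu$.

\section{Inequalities in mixed Morrey-sequence spaces}\label{sec:mixed}

In this section $p,q,u\in\PP$, $p\le u$, and $\beta:=1/q^-$. For a sequence $F=(f_\nu)_{\nu\in\Nz}$ of measurable functions, put
\[
\varrho(F):=\sum_{\nu\ge0}\inf\big\{\lambda>0:\|\lambda^{-1/q}f_\nu\|_{p,u}\le1\big\},\qquad
\|F\|_{p,u,q}:=\inf\{\mu>0:\varrho(F/\mu)\le1\}.
\]
By \cite[Lemma~2.2 and Theorem~3.12]{AC}, this is the quasinorm of $\ell_\qx(\Mpu)$ defined there. For $u=p$ it is that of $\ell_\qx(L_\px)$. It is monotone, and it does not increase when the entries are shifted, with zeros filled in. Also
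\begin{equation}\label{power}
\|(|f_\nu|^t)_\nu\|_{p/t,u/t,q/t}=\|(f_\nu)_\nu\|_{p,u,q}^t,\qquad t>0.
\end{equation}
Let $\cE$ denote the set of all \emph{summable} sequences $(\eps_\nu)_{\nu\in\Nz}$ in $(0,1]$.

\begin{lemma}\label{lem:basic}
\textup{(i)} Let $f_\nu=0$ for $\nu\notin J$. If $\|\lambda_\nu^{-1/q}f_\nu\|_{p,u}\le C$ for $\nu\in J$, where $\lambda_\nu>0$, $\sum_{\nu\in J}\lambda_\nu\le S$ and $S\ge1$, then $\|F\|_{p,u,q}\le CS^\beta$.

\textup{(ii)} If $\|F\|_{p,u,q}<1$ and $(\eps_\nu)\in\cE$, there are $\lambda_\nu\in[\eps_\nu,1]$ with $\sum\lambda_\nu\le1+\sum\eps_\nu$ and $\|\lambda_\nu^{-1/q}f_\nu\|_{p,u}\le1$. In particular, $\|f_\nu\|_{p,u}\le\|F\|_{p,u,q}$ for all $F$ and $\nu$.

\textup{(iii)} If $\delta>0$ and $F^k=(f^k_\nu)_\nu$, then $\big\|\sum_{k\ge0}2^{-k\delta}|F^k|\big\|_{p,u,q}\lesssim\sup_k\|F^k\|_{p,u,q}$.
\end{lemma}

\begin{proof}
Part (i) follows from $(\lambda_\nu/S)^{-1/q}\le S^\beta\lambda_\nu^{-1/q}$.

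In (ii), let $\mu_\nu$ be the $\nu$-th term of $\varrho(F)$, so that $\sum\mu_\nu\le1$. We have $\|\lambda^{-1/q}f_\nu\|_{p,u}\le1$ for all $\lambda>\mu_\nu$. Hence $\|f_\nu\|_{p,u}\le\lambda^\beta$ for all $\lambda>1$, which gives $\|f_\nu\|_{p,u}\le1$. Take $\lambda_\nu:=\min\{1,\mu_\nu+\eps_\nu\}$.

In (iii) we may assume $\|F^k\|_{p,u,q}<1$ for all $k$. Let $\lambda^k_\nu$ be given by (ii) with $\eps_\nu=2^{-\nu}$. Choose $\tau>0$ with $\tau\beta<\delta$ and put $\lambda_\nu:=\sum_k2^{-k\tau}\lambda_\nu^k$. Then $\sum_\nu\lambda_\nu\lesssim1$ and $\|\lambda_\nu^{-1/q}f^k_\nu\|_{p,u}\le2^{k\tau\beta}$. Summing in $k$ gives $\|\lambda_\nu^{-1/q}\sum_k2^{-k\delta}|f^k_\nu|\|_{p,u}\lesssim1$, and (i) applies.
\end{proof}

The following principle turns inequalities for sequences into weighted inequalities for single functions, and back.

\begin{proposition}\label{pro:transfer}
For each $\nu\in\Nz$ let $\mathcal F_\nu$ be a nonempty set of pairs $(g,f)$ of nonnegative measurable functions, closed under multiplication by nonnegative constants. The following are equivalent:
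\begin{enumerate}
\item[(a)] there is $C$ such that $\|(g_\nu)\|_{p,u,q}\le C\|(f_\nu)\|_{p,u,q}$ whenever $(g_\nu,f_\nu)\in\mathcal F_\nu$ for all $\nu$;
\item[(b)] the same holds when only finitely many of the pairs are nonzero;
\item[(c)] there are $(\eps_\nu)\in\cE$ and $D$ such that $\|\lambda^{-1/q}g\|_{p,u}\le D\|\lambda^{-1/q}f\|_{p,u}$ for all $\nu$, all $(g,f)\in\mathcal F_\nu$ and all $\lambda\in[\eps_\nu,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (ii) and (i) of Lemma~\ref{lem:basic} show that (c) implies (a), and (a) contains (b).

Assume (b) and let $D:=2^\beta C+1$. Call $\lambda\in(0,1]$ \emph{bad for $\nu$} if some $(g,f)\in\mathcal F_\nu$ satisfies $\|\lambda^{-1/q}f\|_{p,u}\le1$ and $\|\lambda^{-1/q}g\|_{p,u}>D$. By Lemma~\ref{lem:basic}, a sequence with a single nonzero entry $f$ has quasinorm $\|f\|_{p,u}$. So $\lambda=1$ is never bad. Let $\delta_\nu$ be the supremum of the numbers that are bad for $\nu$, with $\delta_\nu=0$ if there are none.

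Suppose that $\sum\delta_\nu>1$. Then there are a finite set $J$ and numbers $\lambda_\nu$, bad for $\nu\in J$, with $\sum_J\lambda_\nu>1$. Taking $J$ minimal, we also have $\sum_J\lambda_\nu\le2$. Choose corresponding pairs $(g_\nu,f_\nu)$ for $\nu\in J$, and zero pairs otherwise. By Lemma~\ref{lem:basic}(i), $\|(f_\nu)\|_{p,u,q}\le2^\beta$. Hence $\|(g_\nu/D)\|_{p,u,q}<1$ and $\varrho((g_\nu/D))\le1$. But for $\nu\in J$ we have $\|\lambda^{-1/q}g_\nu/D\|_{p,u}>1$ whenever $\lambda\le\lambda_\nu$. Therefore $\varrho((g_\nu/D))\ge\sum_J\lambda_\nu>1$, a contradiction.

Thus $\sum\delta_\nu\le1$, and (c) holds with $\eps_\nu:=\min\{1,\delta_\nu+2^{-\nu}\}$.
\end{proof}

\section{The convolution inequality}\label{sec:conv}

\subsection{Averages in variable Morrey spaces}
The term $c_\infty$ in \eqref{old} comes from estimating averages over large balls by H\"older's inequality. For the relevant centres it is better to cover such balls by unit balls. This also gives the maximal inequality without the restrictions discussed in \cite[Remark~5.3]{AC}.

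\begin{proposition}\label{pro:averages}
Let $p\in\Plog$ and $u\in\PP$ with $1\le p\le u$. Then $\|A_\rho f\|_{p,u}\lesssim\|f\|_{p,u}$ uniformly in $\rho>0$. If $p^->1$, then $\mathcal M$ is bounded on $\Mpu$.
\end{proposition}

\begin{proof}
Let $\|f\|_{p,u}\le1$ and fix $x$. Put $\gamma:=n/p(x)-n/u(x)\in[0,n]$ and $h(r):=r^{-\gamma}\|\chi_{B(x,r)}\|_p$. By \eqref{balls}, $h(r)\approx r^{n/u(x)}$ for $r\le1$ and $h(r)\approx r^{n/p_\infty-\gamma}$ for $r\ge1$. H\"older's inequality and \eqref{balls} give $h(R)A_Rf(x)\lesssim1$ for all $R$. For $R=1$ this says, $x$ being arbitrary, that
\begin{equation}\label{unit}
\sup_{y\in\Rn}\int_{B(y,1)}|f|\lesssim\|f\|_{p,u}.
\end{equation}
We claim that $h(r)A_Rf(x)\lesssim1$ whenever $r\le R$. If $R\le1$ or $\gamma\le n/p_\infty$, this follows from $h(r)\lesssim h(R)$. Otherwise $h$ is bounded, and $A_Rf(x)\lesssim1$ by \eqref{unit}, because $B(x,R)$ is covered by $\lesssim R^n$ unit balls.

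Distinguishing $\rho\le r$ from $\rho>r$, we see that
\[
A_\rho f\le A_\rho(f\chi_{B(x,2r)})+2^n\sup_{R\ge r}A_Rf(x)\qquad\text{on }B(x,r).
\]
Hence $r^{-\gamma}\|\chi_{B(x,r)}A_\rho f\|_p\lesssim r^{-\gamma}\|f\chi_{B(x,2r)}\|_p+1\lesssim1$. The same argument applies to $\mathcal M$ when $p^->1$.
\end{proof}

We record a consequence for arbitrary $p\in\Plog$ and $u\ge p$. Let $t=\min\{1,p^-\}$, let $B_k$ be disjoint balls of a common radius $r$, and let $c_k\ge0$ and $R\ge1$. Then $(\sum c_k\chi_{RB_k})^t\le(2R)^nA_{2Rr}(\sum c_k^t\chi_{B_k})$, and so
\begin{equation}\label{dilate}
\Big\|\sum_kc_k\chi_{RB_k}\Big\|_{p,u}\lesssim R^{n/t}\Big\|\sum_kc_k\chi_{B_k}\Big\|_{p,u}.
\end{equation}

\subsection{The decay of the kernels}
No regularity of $q$ is assumed in the next theorem.

\begin{theorem}\label{thm:m}
Let $p\in\Plog$ and $q,u\in\PP$ with $1\le p\le u$. Inequality \eqref{conv} fails if $m\le n$. Moreover, the following are equivalent:
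\begin{enumerate}
\item[(a)] \eqref{conv} holds for some $m$;
\item[(b)] \eqref{conv} holds for all $m>n$;
\item[(c)] there is $(\eps_\nu)\in\cE$ such that, with $v_\nu:=\eps_\nu^{-1/q}$, the operators $T_\nu g:=v_\nu A_{2^{-\nu-1}}(g/v_\nu)$ are bounded on $\Mpu$ uniformly in $\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to consider nonnegative functions.

\step{1} On $B(0,1/2)$ we have $\eta_{\nu,m}\ast\chi_{B(0,1)}\ge\int_{|y|<2^{\nu-1}}(1+|y|)^{-m}dy$. If $m\le n$, this tends to infinity with $\nu$, and \eqref{conv} fails on sequences with one nonzero entry.

Clearly (b) implies (a). Since $A_{2^{-\nu-1}}f\lesssim\eta_{\nu,m}\ast f$, Proposition~\ref{pro:transfer} shows that (a) implies (c). From now on assume (c).

\step{2} Let $\lambda=\eps_\nu^\theta$ with $0\le\theta\le1$. Put $A:=A_{2^{-\nu-1}}$ and $g:=\lambda^{-1/q}f=v_\nu^\theta f$. By H\"older's inequality,
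\[
\lambda^{-1/q}Af=v_\nu^\theta A\big((g/v_\nu)^\theta g^{1-\theta}\big)\le(T_\nu g)^\theta(Ag)^{1-\theta}\le T_\nu g+Ag.
\]
Propositions~\ref{pro:averages} and \ref{pro:transfer} now give
\begin{equation}\label{avseq}
\|(A_{2^{-\nu-1}}f_\nu)_\nu\|_{p,u,q}\lesssim\|(f_\nu)_\nu\|_{p,u,q}.
\end{equation}

\step{3} For $k\in\Nz$ we have
\[
\|(A_{2^{k-\nu-1}}f_\nu)_\nu\|_{p,u,q}\lesssim(1+k)^\beta\|(f_\nu)_\nu\|_{p,u,q}.
\]
Indeed, the entries with $\nu\ge k$ are estimated by \eqref{avseq} for the shifted sequence $(f_{\nu+k})_\nu$. The first $k$ entries are estimated by Proposition~\ref{pro:averages} and Lemma~\ref{lem:basic}(i) with $\lambda_\nu=1$. Since
\[
\eta_{\nu,m}\ast f\lesssim\sum_{k\ge0}2^{-k(m-n)}A_{2^{k-\nu-1}}f,
\]
Lemma~\ref{lem:basic}(iii) yields \eqref{conv} for every $m>n$.
\end{proof}

\subsection{The condition on $q$}
We now make (c) explicit. The condition below has the form introduced by Muckenhoupt and Wheeden \cite{MW}, but each weight is tested at one scale only.

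\begin{definition}
Let $p_0,p_1\in\Plog$ with $1\le p_0\le p_1$, and let $q\in\PP$. We write $q\in\cQ(p_0,p_1)$ if there is $(\eps_\nu)\in\cE$ such that
\begin{equation}\label{Q}
\sup_{\nu\in\Nz}\ \sup_{B=B(x,2^{-\nu})}\ \av{\eps_\nu^{-1/q}}{p_1,B}\,\av{\eps_\nu^{1/q}}{p_0',B}<\infty .
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
Let $p_0,p_1\in\Plog$ with $1\le p_0\le p_1\le\infty$, and let $q\in\PP$. The following are equivalent:
\begin{enumerate}
\item[(a)] $q\in\cQ(p_0,p_1)$;
\item[(b)] \eqref{conv} holds for all $m>n$ and all $p\in\Plog$, $u\in\PP$ with $p_0\le p\le u\le p_1$;
\item[(c)] \eqref{conv} holds for some $m$ in each of the spaces $\ell_\qx(L_{p_0(\cdot)})$ and $\ell_\qx(L_{p_1(\cdot)})$.
\end{enumerate}
In particular, \eqref{conv} holds in $\ell_\qx(L_\px)$ if and only if $m>n$ and $q\in\cQ(p,p)$.
\end{theorem}

\begin{proof}
Clearly (b) implies (c).

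\step{1} We show that (c) implies (a). Apply Proposition~\ref{pro:transfer} to the pairs $(\eta_{\nu,m}\ast f,f)$ in both spaces, and let $(\eps_\nu)$ be the maximum of the two sequences obtained. Let $v:=\eps_\nu^{-1/q}$, let $B$ have radius $2^{-\nu}$, and let $s\in\{p_0,p_1\}$. For $g\ge0$ we have $\eta_{\nu,m}\ast(g/v)\gtrsim2^{\nu n}\int_Bg/v$ on $B$. Hence
\[
2^{\nu n}\|v\chi_B\|_s\int_Bg/v\lesssim\|g\|_s .
\]
Taking the supremum over $\|g\|_s\le1$, we get $\av{v}{s,B}\av{1/v}{s',B}\lesssim1$. Multiply the inequalities for $s=p_0$ and $s=p_1$. By \eqref{jensen} and the Cauchy-Schwarz inequality,
\[
\av{v}{p_0,B}\av{1/v}{p_1',B}\gtrsim\av{v}{1,B}\av{1/v}{1,B}\gtrsim1,
\]
and \eqref{Q} follows.

\step{2} Assume (a), and let $p,u$ be as in (b). We verify Theorem~\ref{thm:m}(c), beginning with small balls. Write $\rho:=2^{-\nu}$, $v:=\eps_\nu^{-1/q}$, $T:=T_\nu$ and $B:=B(x,\rho)$, and let $r\le\rho/2$. For $y\in B(x,r)$ we have $B(y,\rho/2)\subset B$. Since $p'\le p_0'$, H\"older's inequality and \eqref{jensen} give
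\[
Tg(y)\lesssim v(y)\,\av{1/v}{p_0',B}\av{g}{p,B}.
\]
Also $\av{v}{p,B(x,r)}\lesssim\av{v}{p_1,B(x,r)}\le(\rho/r)^{n/p_1(x)}\av{v}{p_1,B}$. Using \eqref{Q} and $u\le p_1$, we obtain
\begin{equation}\label{small}
r^{n/u(x)}\av{Tg}{p,B(x,r)}\lesssim\rho^{n/u(x)}\av{g}{p,B}\le\|g\|_{p,u}.
\end{equation}
The left-hand side is the term of $\|Tg\|_{p,u}$ that belongs to $B(x,r)$.

\step{3} For $r=\rho/2$ the first inequality in \eqref{small} gives $\|\chi_{\frac12B}Tg\|_p\lesssim\|g\chi_B\|_p$. Choose balls $B_i$ of radius $\rho$, with overlap bounded in terms of $n$, such that the balls $\frac12B_i$ cover $\Rn$. By Lemma~\ref{lem:G},
\[
\int|h|\,Tg\lesssim\sum_i\|g\chi_{B_i}\|_p\|h\chi_{B_i}\|_{p'}\lesssim\|g\|_p\|h\|_{p'}.
\]
So $T$ is bounded on $L_\px$, uniformly in $\nu$. If $r>\rho/2$, then $Tg=T(g\chi_{B(x,2r)})$ on $B(x,r)$, and therefore
\[
r^{\frac n{u(x)}-\frac n{p(x)}}\|\chi_{B(x,r)}Tg\|_p\lesssim r^{\frac n{u(x)}-\frac n{p(x)}}\|g\chi_{B(x,2r)}\|_p\le2^n\|g\|_{p,u}.
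\]
Together with \eqref{small}, this proves (b).
\end{proof}

\begin{corollary}\label{cor:loglog}
For $q\in\PP$ the following are equivalent:
\begin{enumerate}
\item[(a)] $1/q$ agrees almost everywhere with a function in $\Cll$;
\item[(b)] \eqref{conv} holds for all $m>n$, $p\in\Plog$ and $u\in\PP$ with $1\le p\le u\le\infty$;
\item[(c)] \eqref{conv} holds for some $m$ in each of the spaces $\ell_\qx(L_1)$ and $\ell_\qx(L_\infty)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We must show that (a) is equivalent to $q\in\cQ(1,\infty)$. Let $\omega_\nu$ be the supremum of the essential oscillations of $1/q$ on balls of radius $2^{-\nu}$. For $p_0=1$ and $p_1=\infty$, condition \eqref{Q} reads $\sup_\nu\omega_\nu\log(1/\eps_\nu)<\infty$. For any nonincreasing sequence $(\omega_\nu)$ of nonnegative numbers,
\begin{equation}\label{pigeon}
\sup_\nu\omega_\nu\log(1/\eps_\nu)<\infty\ \text{ for some }(\eps_\nu)\in\cE\quad\Longleftrightarrow\quad\sup_\nu\omega_\nu\log(2+\nu)<\infty .
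\end{equation}
From right to left, take $\eps_\nu=(1+\nu)^{-2}$. From left to right, let $S=\sum\eps_\nu$. For each $N$ some $\nu\le N$ has $\eps_\nu\le S/(N+1)$, whence $\omega_N\log((N+1)/S)\lesssim1$.

Condition (a) implies the right-hand side of \eqref{pigeon}. Conversely, if the latter holds, the averages $A_{2^{-\nu}}(1/q)$ converge uniformly to a function $b$, and $b=1/q$ almost everywhere. We have $|b(x)-b(y)|\le\omega_\nu$ for $|x-y|<2^{-\nu}$. As $b$ is bounded, $b\in\Cll$.
\end{proof}

Away from the endpoints, $q$ need not even be continuous.

\begin{example}\label{ex}
Let $c>0$ and $1/q(y):=c\,(2+\sin\log\log(e+1/|y|))$ for $y\ne0$. Then $q\in\cQ(p_0,p_1)$ for all constants $1<p_0\le p_1<\infty$.

To see this, take $\eps_\nu=(1+\nu)^{-2}$ and $v=\eps_\nu^{-1/q}$. Only large $\nu$ matter. Let $B=B(x,2^{-\nu})$ and $R=|x|+2^{-\nu}$. The radial derivative of $1/q$ at radius $r\le R$ is at most $c/(r\log(e+1/R))$ in absolute value. So for $y\in B$,
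\[
\big(v(y)/v(Re_1)\big)^{\pm1}\le(R/|y|)^\tau,\qquad \tau:=\frac{2c\log(1+\nu)}{\log(e+1/R)}.
\]
If $R>2^{-\nu/2}$, then $R/|y|\le(1-2^{1-\nu/2})^{-1}$, and $(R/|y|)^\tau\le2$ for large $\nu$. If $R\le2^{-\nu/2}$, then $\tau\max\{p_1,p_0'\}\le n/2$ for large $\nu$, while the mean of $(R/|y|)^{n/2}$ over $B$ is bounded in terms of $n$. In both cases \eqref{Q} follows.
\end{example}

\section{Variable exponent Besov-Morrey spaces}\label{sec:spaces}

We recall the setting of \cite[Section~5]{AC}. The Fourier transform on $\cS$ and $\cS'$ carries the factor $(2\pi)^{-n/2}$. Let $\Phi,\varphi\in\cS$ be supported in $\{|\xi|\le2\}$ and $\{1/2\le|\xi|\le2\}$, and have no zeros in $\{|\xi|\le5/3\}$ and $\{3/5\le|\xi|\le5/3\}$, respectively. The functions $\varphi_0:=\Phi$ and $\varphi_j:=\varphi(2^{-j}\cdot)$, $j\ge1$, then form an \emph{admissible system}.

One such system will be used twice. Take a smooth $\Phi$ with $\Phi=1$ for $|\xi|\le1.1$, $\Phi=0$ for $|\xi|\ge1.8$ and $0<\Phi<1$ in between, and put $\varphi:=\Phi-\Phi(2\cdot)$. We call this the \emph{standard system}. It satisfies $\varphi_j\ge0$, $\sum\varphi_j=1$, and $\varphi=1$ on $B(e_1,1/10)$.

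For $\alpha\ge0$ and $\alpha_1\le\alpha_2$, the class $\W$ consists of the sequences $\w=(w_j)_{j\in\Nz}$ of positive measurable functions with
\begin{equation}\label{weights}
w_j(x)\lesssim w_j(y)(1+2^j|x-y|)^\alpha,\qquad 2^{\alpha_1}w_j\le w_{j+1}\le2^{\alpha_2}w_j .
\end{equation}

\begin{definition}
Let $\w\in\W$ and $p,q,u\in\PP$ with $p\le u$. Given an admissible system, $\BN$ is the space of all $f\in\cS'$ for which
\[
\|f\|_{\mathcal N}:=\big\|(w_j(\varphi_j\hat f)^\vee)_j\big\|_{p,u,q}<\infty.
\]
\end{definition}

\section{Maximal functions and admissible systems}\label{sec:peetre}

\subsection{Peetre maximal functions}
Given $\psi_0,\psi_1\in\cS$, put $\psi_j:=\psi_1(2^{1-j}\cdot)$ for $j\ge2$, $\Psi_j:=\hat\psi_j$, and
\[
(\Psi_j^*f)_a(x):=\sup_{y\in\Rn}\frac{|\Psi_j\ast f(y)|}{1+|2^j(x-y)|^a},\qquad a>0.
\]
We call $(\psi_0,\psi_1)$ a \emph{testing pair} if two conditions hold. First, $D^\gamma\psi_1(0)=0$ for $|\gamma|<R$, for some $R\in\Nz$ with $R>\alpha_2$. Second, for some $r_0>0$ and $\kappa\in(1,2]$, $\psi_0$ has no zeros in $\{|\xi|\le\kappa r_0\}$ and $\psi_1$ has none in $\{r_0\le|\xi|\le2\kappa r_0\}$. Every admissible system gives a testing pair with $\Psi_j\ast f=(\varphi_j\hat f)^\vee$, namely $(2\pi)^{-n/2}(\Phi(-\cdot),\varphi(-\cdot/2))$, with $r_0=6/5$ and $\kappa=25/18$.

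We quote two pointwise estimates, which go back to \cite{Ry,Ul}. They are established in the proofs of \cite[Theorems~4.9 and 4.10]{CK} and restated in the proofs of \cite[Theorems~6.2 and 6.3]{AC}. They involve none of $p,q,u$.

\begin{lemma}\label{lem:pointwise}
Let $\w\in\W$ and $a>\alpha$, and let $(\psi_0,\psi_1)$ and $(\tilde\psi_0,\tilde\psi_1)$ be testing pairs. There is $\delta>0$ such that, uniformly in $f\in\cS'$ and $\nu\in\Nz$,
\begin{equation}\label{P1}
w_\nu(\tilde\Psi^*_\nu f)_a\lesssim\sum_{j\ge0}2^{-|j-\nu|\delta}w_j(\Psi^*_jf)_a .
\end{equation}
Moreover, for every $t>0$ and every integer $N\ge a$,
\begin{equation}\label{P2}
\big(w_\nu(\Psi^*_\nu f)_a\big)^t\lesssim\sum_{j\ge\nu}2^{-(j-\nu)(N-a+\alpha_1)t}\,\eta_{j,(a-\alpha)t}\ast\big(w_j|\Psi_j\ast f|\big)^t .
\end{equation}
\end{lemma}

\begin{theorem}\label{thm:peetre}
Let $\w\in\W$, $p\in\Plog$ and $q,u\in\PP$ with $p\le u$ and $1/q\in\Cll$. If
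\[
a>\alpha+n/p^-,
\]
then for every admissible system and every testing pair,
\[
\|f\|_{\mathcal N}\approx\big\|(w_j\,\Psi_j\ast f)_j\big\|_{p,u,q}\approx\big\|(w_j(\Psi_j^*f)_a)_j\big\|_{p,u,q},\qquad f\in\cS'.
\]
\end{theorem}

\begin{proof}
Choose $t\in(0,p^-)$ with $(a-\alpha)t>n$, and $N>a+|\alpha_1|$. To \eqref{P2} apply Lemma~\ref{lem:basic}(iii), for shifted sequences, and then Corollary~\ref{cor:loglog}, both with the exponents $p/t,u/t,q/t$. By \eqref{power}, the third quantity in the statement is bounded by a multiple of the second. The converse is trivial. By \eqref{P1} and Lemma~\ref{lem:basic}(iii), any two testing pairs give equivalent third quantities. This includes the pair given by the admissible system.
\end{proof}

\begin{remark}
In \cite[Theorem~6.4]{AC} the condition is $a>\alpha+n/p^-+c_{\log}(1/q)+nc_\infty$. Our bound cannot be lowered. Let $p=u<\infty$ be constant and $w_j(x)=(1+|x|)^\alpha$. Take $\hat f\in C_c^\infty$ with $\Psi_0\ast f\ne0$. Then $(\Psi_0^*f)_a\gtrsim(1+|x|)^{-a}$, so $w_0(\Psi_0^*f)_a\notin L_p$ if $a\le\alpha+n/p$.
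\end{remark}

\subsection{Independence of the admissible system}
Theorem~\ref{thm:peetre} shows that $\BN$ is well defined when $1/q\in\Cll$. The exact requirement is a doubling property. For the role of doubling measures in Besov spaces with constant exponents, compare \cite{Bo}.

\begin{theorem}\label{thm:indep}
Let $\w\in\W$, $p\in\Plog$ and $q,u\in\PP$ with $p\le u$. All admissible systems define the same space $\BN$, with equivalent quasinorms, if and only if there is $(\eps_\nu)\in\cE$ such that
\begin{equation}\label{D}
\Big\|\lambda^{-1/q}\sum_kc_k\chi_{2B_k}\Big\|_{p,u}\lesssim\Big\|\lambda^{-1/q}\sum_kc_k\chi_{B_k}\Big\|_{p,u}
\end{equation}
uniformly for $\nu\in\Nz$, $\lambda\in[\eps_\nu,1]$, $c_k\ge0$, and finite families of disjoint balls $B_k$ of radius $2^{-\nu}$. If $u=p$, it is enough to require \eqref{D} for families consisting of one ball.
\end{theorem}

\begin{proof}
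Steps 1 and 2 prove necessity, and Steps 3 and 4 sufficiency.

\step{1} We construct two systems. Let $\{\varphi_j\}$ be the standard one. Fix $0\le h\in\cS$ with $h(0)>0$ and $\supp\hat h\subset B(0,1/10)$. The function
\[
G(x):=e^{-|x|}+(1+|x|)\max_{|y-x|\le2}h(y)
\]
is rapidly decreasing. Choose $0\le\theta\in C_c^\infty(B(0,1))$ so that $\zeta:=\theta\ast G\in\cS$ has integral $1/2$. The function $H:=h+\zeta\ast h\in\cS$ satisfies
\begin{equation}\label{H}
H(x)\ge(\theta\ast h)\ast G(x)\gtrsim\min_{|y|\le2}G(x-y)\gtrsim e^{-|x|}+(1+|x|)h(x).
\end{equation}
Since $(2\pi)^{n/2}|\hat\zeta|\le1/2$, the functions $\Phi$ and $\tilde\varphi:=\varphi\cdot(1+(2\pi)^{n/2}\hat\zeta(\cdot-e_1))$ generate an admissible system $\{\tilde\varphi_j\}$.

\step{2} Assume that these two systems give equivalent quasinorms. Take finitely many numbers $c_{jk}\ge0$ and points $x_{jk}$, with $j\ge1$, and let
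\[
f(x):=\sum_{j,k}c_{jk}\,e^{i2^je_1\cdot x}\,h(2^j(x-x_{jk})).
\]
The terms with index $j$ have spectrum in $B(2^je_1,2^j/10)$. There $\varphi_j=1$, and all other $\varphi_i$ and $\tilde\varphi_i$ vanish. Hence
\[
|(\varphi_j\hat f)^\vee|=\sum_kc_{jk}h(2^j(\cdot-x_{jk})),\qquad|(\tilde\varphi_j\hat f)^\vee|=\sum_kc_{jk}H(2^j(\cdot-x_{jk})).
\]
For $g\ge0$ write $[g]:=\|(w_j\sum_kc_{jk}\,g(2^j(\cdot-x_{jk})))_j\|_{p,u,q}$. Then $[H]<\infty$ and, by assumption, $[H]\lesssim[h]$. By \eqref{H} we have $h\lesssim\chi_{B(0,R)}+H/R$ uniformly in $R\ge1$. Therefore
\[
[H]\le c\,[\chi_{B(0,R)}]+c\,[H]/R,
\]
with $c$ independent of $R$, $c_{jk}$ and $x_{jk}$. Fix $R=2^l\ge2c$ with $l\in\N$ and absorb the last term. Since $H$ is bounded below on $B(0,2R)$, we get $[\chi_{B(0,2R)}]\lesssim[\chi_{B(0,R)}]$.

On $B(x_{jk},2^{1+l-j})$ we have $w_j\approx w_j(x_{jk})$, so the weights can be absorbed into the coefficients. Take $c_{jk}=0$ for $j<l$ and shift the index to $\nu=j-l$. This gives
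\begin{equation}\label{V}
\Big\|\Big(\sum_kc_{\nu k}\chi_{2B_{\nu k}}\Big)_\nu\Big\|_{p,u,q}\lesssim\Big\|\Big(\sum_kc_{\nu k}\chi_{B_{\nu k}}\Big)_\nu\Big\|_{p,u,q}
\end{equation}
for finitely many coefficients $c_{\nu k}\ge0$ and balls $B_{\nu k}$ of radius $2^{-\nu}$. Proposition~\ref{pro:transfer} now yields \eqref{D}.

\step{3} Assume \eqref{D}. By monotone convergence it extends to countable disjoint families. By Proposition~\ref{pro:transfer}, \eqref{V} then holds whenever, for each $\nu$, the balls $B_{\nu k}$ are disjoint and have radius $2^{-\nu}$.

For $l\in\N$, $j\in\Nz$ and $k\in\Zn$, put $x_{jk}:=2^{1-j-l}k$ and $B_{jk}:=B(x_{jk},2^{-j-l})$. We claim that there is $C_0$, independent of $l$, such that for all $I\in\N$ and $c_{jk}\ge0$,
\begin{equation}\label{iter}
\Big\|\Big(\sum_kc_{jk}\chi_{2^IB_{jk}}\Big)_j\Big\|_{p,u,q}\le C_0^I\,\Big\|\Big(\sum_kc_{jk}\chi_{B_{jk}}\Big)_j\Big\|_{p,u,q}.
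\end{equation}
Split $\Zn$ into its $2^{In}$ residue classes modulo $2^I$. Applying the quasi-triangle inequality along a binary tree, we may restrict $k$ to one class at the cost of a factor $c^{In}$. For each $j$ the balls $2^IB_{jk}$ are then disjoint. To the entries with $j\ge I$ apply \eqref{V} $I$ times, shifting the index each time so that it matches the radii. This costs a factor $c^I$. The first $I$ entries cost a factor $c\,2^{In/t}I^\beta$, where $t=\min\{1,p^-\}$, by \eqref{dilate} and Lemma~\ref{lem:basic}. This proves \eqref{iter}.

\step{4} We adapt an argument of Peetre \cite{Pe}. Fix $a>\alpha+n/p^-$ with $2^{a-\alpha}>C_0$. Let $\|f\|_{\mathcal N}<\infty$ for some admissible system $\{\varphi_j\}$, and put
\[
g_j:=(\varphi_j\hat f)^\vee,\qquad g_j^*(x):=\sup_y|g_j(y)|(1+2^j|x-y|)^{-a}.
\]
By Lemma~\ref{lem:basic}(ii), $\sup_j\|w_jg_j\|_{p,u}<\infty$. So Theorem~\ref{thm:peetre}, with $\infty$ in place of $q$, shows that $g_j^*$ is finite almost everywhere.

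We have $g_j=2^{jn}\phi(2^j\cdot)\ast g_j$ for a fixed $\phi\in\cS$. Hence $|\nabla g_j(z)|\lesssim2^j(1+2^j|x-z|)^ag_j^*(x)$ for all $x,z$. Given $y$, choose $k$ with $|y-x_{jk}|\le\sqrt n\,2^{-j-l}$. The mean value theorem gives
\[
|g_j(y)|\le\inf_{B_{jk}}|g_j|+c\,2^{-l}(1+2^j|x-y|)^ag_j^*(x),
\]
with $c$ depending only on $a$ and $n$. Fix $l$ with $c\,2^{-l}\le1/2$. Divide by $(1+2^j|x-y|)^a$, take the supremum over $y$, and absorb the last term. With $c_{jk}:=w_j(x_{jk})\inf_{B_{jk}}|g_j|$ and \eqref{weights}, we find
\[
w_jg_j^*\lesssim\sum_kc_{jk}(1+2^j|\cdot-x_{jk}|)^{\alpha-a}\lesssim\sum_{i\ge0}2^{-i(a-\alpha)}\sum_kc_{jk}\chi_{2^{i+l}B_{jk}}.
\]
Since $\sum_kc_{jk}\chi_{B_{jk}}\lesssim w_j|g_j|$, inequality \eqref{iter} and Lemma~\ref{lem:basic}(iii) give $\|(w_jg_j^*)_j\|_{p,u,q}\lesssim\|f\|_{\mathcal N}$. By \eqref{P1}, the quasinorm of $f$ for any other admissible system is then $\lesssim\|f\|_{\mathcal N}$.

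\step{5} Let $u=p$ and assume \eqref{D} for single balls. Put $t:=\min\{1,p^-\}$, $s:=p/t$, $v:=\lambda^{-1/q}$, $f:=v\sum c_k\chi_{B_k}$ and $g:=v\sum c_k\chi_{2B_k}$. The balls $2B_k$ overlap at most $3^n$ times. By Lemma~\ref{lem:G},
\begin{align*}
\int g^t|h|&\lesssim\sum_kc_k^t\|v\chi_{2B_k}\|_p^t\|h\chi_{2B_k}\|_{s'}\\
&\lesssim\sum_k\|f^t\chi_{2B_k}\|_s\|h\chi_{2B_k}\|_{s'}\lesssim\|f\|_p^t\|h\|_{s'}
\end{align*}
for every $h\in L_{s'(\cdot)}$. Hence $\|g\|_p\lesssim\|f\|_p$, which is \eqref{D}.
\end{proof}

\begin{corollary}\label{cor:sharp}
Let $\omega:[0,\infty)\to[0,\infty)$ be concave and nondecreasing, with $\omega(0)=0$ and
\[
\limsup_{r\to0}\omega(r)\log\log(1/r)=\infty.
\]
There is an exponent $q:\Rn\to[1,2]$, constant outside a ball and with $|1/q(x)-1/q(y)|\le\omega(|x-y|)$, which has the following properties for \emph{every} $p\in\Plog$ and $u\ge p$.
\begin{enumerate}
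\item[(i)] For every $\w\in\W$, two admissible systems give non-equivalent quasinorms $\|\cdot\|_{\mathcal N}$.
\item[(ii)] If $p\ge1$, then \eqref{conv} fails for every $m$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume $\omega\le1/2$. Let
\[
B_\nu:=B(8\cdot2^{-\nu}e_1,2^{-\nu}),\qquad B'_\nu:=B(\tfrac{39}4\,2^{-\nu}e_1,2^{-\nu-2}),\qquad E:=\bigcup_{\nu\ge0}B_\nu,
\]
and put $1/q(x):=\frac12+\omega(\min\{1,\dist(x,E)\})$. As $\omega$ is subadditive, $1/q$ has the stated modulus of continuity. We have $1/q=\frac12$ on $B_\nu$ and $1/q\ge\frac12+\omega(2^{-\nu-1})$ on $B_\nu'$. Moreover $B_\nu'\subset2B_\nu$ and $B_\nu\subset11B_\nu'$.

If \eqref{D} held, then the ball $B_\nu$, the value $\lambda=\eps_\nu$ and \eqref{dilate} would give
\[
\eps_\nu^{-\omega(2^{-\nu-1})}\|\chi_{B'_\nu}\|_{p,u}\lesssim\|\chi_{B_\nu}\|_{p,u}\lesssim\|\chi_{B'_\nu}\|_{p,u}.
\]
By \eqref{pigeon}, $\omega(2^{-\nu-1})\log(2+\nu)$ would be bounded, contrary to the hypothesis. So \eqref{D} fails, and Steps 1 and 2 above give (i). For balls of radius $2^{-\nu}$ we have $\sum c_k\chi_{2B_k}\lesssim\eta_{\nu,m}\ast\sum c_k\chi_{B_k}$. Thus \eqref{conv} would imply \eqref{D} by Proposition~\ref{pro:transfer}, and (ii) follows.
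\end{proof}

\section{Atomic and molecular characterizations}\label{sec:atoms}

For $j\in\Nz$ and $k\in\Zn$, let $Q_{jk}$ be the cube with centre $z_{jk}:=2^{-j}k$ and side length $2^{-j}$, and let $\chi_{jk}$ be its characteristic function. Let $K,L\in\Nz$, $M>0$ and $d>1$. A $C^K$-function $a_{jk}$ is a \emph{$(K,L,M)$-molecule} if
\[
|D^\gamma a_{jk}(x)|\le2^{|\gamma|j}(1+2^j|x-z_{jk}|)^{-M}\quad(|\gamma|\le K),\qquad\int x^\gamma a_{jk}\,dx=0\quad(|\gamma|<L,\ j\ge1).
\]
It is a \emph{$(K,L,d)$-atom} if it satisfies the same moment conditions, is supported in $d\,Q_{jk}$, and $|D^\gamma a_{jk}|\le2^{|\gamma|j}$ for $|\gamma|\le K$. Atoms are constant multiples of molecules, for any $M$. For coefficients $\mu=(\mu_{jk})$ we put
\[
\|\mu\|_{\mathfrak n}:=\Big\|\Big(\sum_{k\in\Zn}|\mu_{jk}|\,w_j(z_{jk})\chi_{jk}\Big)_j\Big\|_{p,u,q}.
\]
We also write $\sigma_{p^-}:=n/\min\{1,p^-\}-n$. We follow the method of Frazier and Jawerth \cite{FJ}. It uses estimates of the following type, which are proved in the Appendix.

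\begin{lemma}\label{lem:ortho}
Let $a_{jk}$ be a $(K,L,M)$-molecule with $M>n+L$. Let $\theta\in\cS$ and $\theta_\nu:=2^{\nu n}\theta(2^\nu\cdot)$. Then
\[
|\theta_\nu\ast a_{jk}(x)|\lesssim2^{-(j-\nu)(L+n)}(1+2^\nu|x-z_{jk}|)^{-M},\qquad0\le\nu\le j.
\]
If all moments of $\theta$ vanish, then also
\[
|\theta_\nu\ast a_{jk}(x)|\lesssim2^{-(\nu-j)K}(1+2^j|x-z_{jk}|)^{-M},\qquad\nu>j.
\]
The constants are controlled by a Schwartz seminorm of $\theta$.
\end{lemma}

\begin{theorem}\label{thm:atoms}
Let $\w\in\W$, $p\in\Plog$ and $q,u\in\PP$ with $p\le u$ and $1/q\in\Cll$. Let $K,L\in\Nz$ and $d>1$.
\begin{enumerate}
\item[(i)] Every $f\in\BN$ can be written as $f=\sum_j\sum_k\mu_{jk}a_{jk}$ in $\cS'$, with $(K,L,d)$-atoms $a_{jk}$ and $\|\mu\|_{\mathfrak n}\lesssim\|f\|_{\mathcal N}$.
\item[(ii)] Let $\|\mu\|_{\mathfrak n}<\infty$, and let $a_{jk}$ be $(K,L,M)$-molecules with
\[
K>\alpha_2,\qquad L>\sigma_{p^-}-\alpha_1,\qquad M>n+\max\{L,\ \alpha+\sigma_{p^-}\}.
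\]
Then $f=\sum_{j,k}\mu_{jk}a_{jk}$ converges unconditionally in $\cS'$, and $\|f\|_{\mathcal N}\lesssim\|\mu\|_{\mathfrak n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\step{1} We prove (i). Take $0\le\theta_0\in C_c^\infty(B(0,(d-1)/2))$ with integral $1$ and with support so small that $\hat\theta_0$ has no zeros in $\{|\xi|\le2\}$. Put $\theta:=\Delta^L\theta_0$ and $\theta_j:=2^{jn}\theta(2^j\cdot)$ for $j\ge1$. If $\{\varphi_j\}$ is the standard system, then $\tilde\varphi_j:=(2\pi)^{-n/2}\varphi_j/\hat\theta_j$ is admissible, and $f=\sum_j\theta_j\ast f_j$ with $f_j:=(\tilde\varphi_j\hat f)^\vee$. Let $C$ bound the $L_1$-norms of the derivatives of $\theta_0$ and $\theta$ up to order $K$, and set
\[
\mu_{jk}:=C\sup_{Q_{jk}}|f_j|,\qquad a_{jk}:=\mu_{jk}^{-1}\,\theta_j\ast(f_j\chi_{jk}),
\]
with $a_{jk}:=0$ if $\mu_{jk}=0$. These are $(K,L,d)$-atoms. Since $f_j$ grows at most polynomially, $\sum_k\mu_{jk}a_{jk}=\theta_j\ast f_j$ in $\cS'$. Almost everywhere, $\sum_k\mu_{jk}w_j(z_{jk})\chi_{jk}$ is bounded by a multiple of $w_j$ times the Peetre maximal function of $f_j$. So Theorem~\ref{thm:peetre} gives (i).

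\step{2} For (ii), choose $t<\min\{1,p^-\}$ so close to this bound that
\[
m:=(M-\alpha)t>n,\qquad\delta:=\min\{L+n+\alpha_1-n/t,\ K-\alpha_2\}>0.
\]
Put $g_j:=\sum_k|\mu_{jk}|w_j(z_{jk})\chi_{jk}$. Let $0\le\nu\le j$. For $y\in Q_{jk}$ we have $1+2^\nu|x-y|\approx1+2^\nu|x-z_{jk}|$. Since $\ell_t\hookrightarrow\ell_1$, it follows that
\begin{equation}\label{discrete}
\sum_k|\mu_{jk}|w_j(z_{jk})(1+2^\nu|x-z_{jk}|)^{\alpha-M}\lesssim2^{(j-\nu)n/t}\big(\eta_{\nu,m}\ast g_j^t\big)(x)^{1/t}.
\end{equation}
By \eqref{weights},
\[
w_\nu(x)\lesssim\begin{cases}2^{-(j-\nu)\alpha_1}w_j(z_{jk})(1+2^\nu|x-z_{jk}|)^\alpha,&\nu\le j,\\
2^{(\nu-j)\alpha_2}w_j(z_{jk})(1+2^j|x-z_{jk}|)^\alpha,&\nu>j.\end{cases}
\]
Combine this with Lemma~\ref{lem:ortho} and \eqref{discrete}; when $\nu>j$, use \eqref{discrete} with $j$ in place of $\nu$. We obtain
\begin{equation}\label{key}
w_\nu\sum_k|\mu_{jk}|\,|\theta_\nu\ast a_{jk}|\lesssim2^{-|j-\nu|\delta}\big(\eta_{\min\{\nu,j\},m}\ast g_j^t\big)^{1/t}
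\end{equation}
for every $\theta\in\cS$ if $\nu\le j$, and for $\theta$ with vanishing moments if $\nu>j$.

\step{3} By \eqref{unit} for $p/t$ and $u/t$, and since $m>n$, we have $(\eta_{0,m}\ast g_j^t)(0)\lesssim\|g_j\|_{p,u}^t\le\|\mu\|_{\mathfrak n}^t$. For $\phi\in\cS$, apply \eqref{key} at the origin with $\nu=0$ and $\theta=\phi(-\cdot)$. This gives
\[
\sum_k|\mu_{jk}\langle a_{jk},\phi\rangle|\lesssim2^{-j\delta}\|\mu\|_{\mathfrak n},
\]
with a constant controlled by a seminorm of $\phi$. So the series converges unconditionally in $\cS'$.

Now apply \eqref{key} with $\theta=\check\Phi$ for $\nu=0$ and $\theta=\check\varphi$ for $\nu\ge1$. Omitting terms with a negative index, we get
\[
w_\nu|(\varphi_\nu\hat f)^\vee|\lesssim\sum_{i\ge0}2^{-i\delta}\Big[\big(\eta_{\nu,m}\ast g_{\nu+i}^t\big)^{1/t}+\big(\eta_{\nu-i,m}\ast g_{\nu-i}^t\big)^{1/t}\Big].
\]
By \eqref{power} and Corollary~\ref{cor:loglog}, the sequence in brackets has quasinorm $\lesssim\|\mu\|_{\mathfrak n}$, uniformly in $i$. Lemma~\ref{lem:basic}(iii) completes the proof.
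\end{proof}

\begin{remark}
For comparison, \cite[Theorem~7.9]{AC} requires $L>\max\{n/\inf u,\ \sigma\}-\alpha_1$ and $M>L+2n+2\alpha+\sigma$, where $\sigma=\sigma_{p^-}+c_{\log}(1/q)+nc_\infty$. The term $n/\inf u$ is avoided in \cite[Remark~7.10]{AC} only under an extra assumption on $p$ and $u$.

Our bound on $L$ is the classical one, and it cannot be lowered. Let $p=u$ be constant, $q=\infty$, $w_j=2^{js}$ and $L\le\sigma_p-s$. Let $a_{jk}=b(2^j\cdot-k)$, where $b$ is a small multiple of $\partial_1^L$ of a nonnegative bump supported in $Q_{00}$. If $p\le1$, take $\mu_{j0}=2^{j(n/p-s)}$. If $p>1$, take $\mu_{jk}=2^{-js}$ for $|k|\le2^j$. Let all other coefficients vanish. Then $\|\mu\|_{\mathfrak n}<\infty$. On a test function equal to $x_1^L$ on a large ball, the $j$-th term of the series has size $2^{j(\sigma_p-s-L)}$. So the series diverges in $\cS'$.
\end{remark}

\begin{remark}
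Theorems~\ref{thm:peetre} and \ref{thm:atoms} use the hypothesis on $q$ only through \eqref{conv} for the exponents $p/t,u/t,q/t$ with $t<p^-$. By Theorem~\ref{thm:main}, when $\sup u<\infty$ they also hold for the discontinuous exponents of Example~\ref{ex}.
\end{remark}

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:G}}
Let $\varrho_p(f)\le1$, $\varrho_{p'}(h)\le1$ and $B_i=B(x_i,\rho)$. Put
\[
\mu_i:=\varrho_p(f\chi_{B_i})+\varrho_{p'}(h\chi_{B_i})+\int_{B_i}(e+|y|)^{-n-1}dy.
\]
Then $\sum_i\mu_i\lesssim N$ and $|\log\mu_i|\lesssim\log(e+1/\rho)+\log(e+|x_i|)$. The oscillation of $1/p$ on $B_i$ is bounded by a multiple of the reciprocal of each of these two logarithms. Hence $\mu_i^{1/p(y)}\approx\mu_i^{1/p(x_i)}$ for $y\in B_i$.

The set where $p=\infty$ contributes nothing to $\varrho_p(f)$, so $\varrho_p(\mu_i^{-1/p}f\chi_{B_i})=\varrho_p(f\chi_{B_i})/\mu_i\le1$. Therefore $\|f\chi_{B_i}\|_p\lesssim\mu_i^{1/p(x_i)}$. In the same way $\|h\chi_{B_i}\|_{p'}\lesssim\mu_i^{1/p'(x_i)}$. Multiply these bounds and sum over $i$. \qed

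\subsection*{Proof of Lemma~\ref{lem:ortho}}
Let $\nu\le j$. Put $i:=j-\nu$, $b(y):=a_{jk}(z_{jk}+2^{-\nu}y)$ and $z:=2^\nu(x-z_{jk})$. Then $\theta_\nu\ast a_{jk}(x)=\theta\ast b(z)$ and $|b(y)|\le(1+2^i|y|)^{-M}$. If $i=0$, we argue with $L=0$, so that no moments are needed.

Let $R(y)$ be the difference between $\theta(z-y)$ and its Taylor polynomial of degree $L-1$ at $y=0$. Then $\theta\ast b(z)=\int Rb$. With $U:=\{y:|y|>(1+|z|)/2\}$ we have
\[
|R(y)|\lesssim|y|^L(1+|z|)^{-M}+|\theta(z-y)|\chi_U(y).
\]
Outside $U$ this is Taylor's formula, and on $U$ it follows by estimating each term of $R$. Since $M>n+L$, we have $\int|y|^L|b|\lesssim2^{-i(L+n)}$. On $U$ we have $|b|\lesssim2^{-iM}(1+|z|)^{-M}$. The first estimate follows.

Let $\nu>j$. Put $i:=\nu-j$, $b(y):=a_{jk}(z_{jk}+2^{-j}y)$ and $z:=2^j(x-z_{jk})$. Then $\theta_\nu\ast a_{jk}(x)=\theta_i\ast b(z)$. The difference between $b(z-y)$ and its Taylor polynomial of degree $K-1$ at $y=0$ is $\lesssim|y|^K(1+|y|)^M(1+|z|)^{-M}$. The polynomial is annihilated by $\theta_i$, and integration against $|\theta_i|$ gives the second estimate. \qed

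\end{document}
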